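\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exple}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\clomega}{\overline{\Omega}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\e}{\varepsilon}
\newcommand{\ws}{\stackrel{*}{\rightharpoonup}}

\begin{document}

\title{Sand piles growing in a silo, one load at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of De Pascale and Jimenez for a sandpile growing in a silo under a measure source, and we extend it to sources which depend on time. The sand is poured in small loads, each of which adds an explicit cone to the pile. A single passage to the limit then produces the standing layer, the rolling layer and the overflow together.
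\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be open, bounded and convex. We are given a bounded lower semicontinuous function $g:\partial\Omega\to[0,+\infty[$ and a non-negative source $f\in L^\infty(0,T,\M^+(\Omega))$. We look for a triple $(u,\mu,\nu)$ such that
\begin{equation}\label{pb}
\left\{
\begin{array}{ll}
\mbox{(PDE)}& \partial_t u-\diver(D_{\mu_t}u\,\mu_t)=f-\nu\quad\mbox{in }\R^d\times\,]0,T[,\\[3pt]
\mbox{(C)}& |Du|\le1\ \mbox{ in }\Omega,\qquad |D_{\mu_t}u|=1\quad\mu_t\mbox{-a.e.},\\[3pt]
\mbox{(B)}& 0\le u\le g\ \mbox{ on }\partial\Omega,\qquad u=g\quad\nu_t\mbox{-a.e.},\\[3pt]
\mbox{(I)}& u(0)=0,
\end{array}
\right.
\end{equation}
with (C) and (B) holding for a.e.\ $t$, in the class
\begin{equation}\label{reg}
\begin{array}{ll}
u\in L^\infty(0,T,W^{1,\infty}(\Omega)),& \partial_tu\in L^\infty(0,T,\M(\Omega)),\\[2pt]
\mu\in L^\infty(0,T,\M^+(\Omega)),& \nu\in L^\infty(0,T,\M^+(\partial\Omega)).
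\end{array}
\end{equation}
Here $D_{\mu_t}u$ is the tangential gradient, recalled in Section \ref{s:tan}, and (PDE) means that for each $\varphi\in\D(\R^d)$
\[
\frac{d}{dt}\int_\Omega u(t)\varphi\,dx+\int_\Omega D_{\mu_t}u\cdot D\varphi\,d\mu_t=\langle f_t-\nu_t,\varphi\rangle\quad\mbox{in }\D'(]0,T[).
\]

Set
\[
K:=\{v\in\Lip_1(\clomega):\ 0\le v\le g\mbox{ on }\partial\Omega\}.
\]
We call $u$ \emph{admissible} if it satisfies the first line of \eqref{reg} and $u(t)\in K$ for a.e.\ $t$. Since $\Omega$ is convex, the first component of any solution is admissible. Admissible functions are continuous (Lemma \ref{chain}), so (I) is meaningful. Two problems accompany \eqref{pb}. One is the variational inequality
\begin{equation}\label{VI}
\langle f_t-\partial_tu(t),\,v-u(t)\rangle\le0\qquad\mbox{for a.e.\ }t\mbox{ and all }v\in K.
\end{equation}
The other is the transport problem, posed at a fixed time among $\gamma\in\M^+(\clomega\times\clomega)$ and signed $\nu\in\M(\partial\Omega)$,
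\begin{equation}\label{Monge}
\min\Big\{\int|y-x|\,d\gamma+\int g\,d\nu^+:\ \pi^1_\sharp\gamma=\partial_tu(t)+\nu^+,\ \pi^2_\sharp\gamma=f_t+\nu^-\Big\}.
\end{equation}
The \emph{transport density} $\mu_\gamma$ of a plan $\gamma$ is defined by
\begin{equation}\label{density}
\langle\mu_\gamma,\varphi\rangle:=\int\!\!\int_0^1\varphi((1-s)x+sy)\,|y-x|\,ds\,d\gamma(x,y).
\end{equation}
Our results are the following.

\begin{thm}\label{equiv}
Let $u$ be admissible. There exist $\mu,\nu$ as in \eqref{reg} for which $(u,\mu,\nu)$ solves \eqref{pb} if and only if $u$ satisfies {\rm(I)} and \eqref{VI}. In that case, for a.e.\ $t$,
\[
\max_{v\in K}\,\langle f_t-\partial_tu(t),v\rangle=\min\eqref{Monge},
\]
and all minimizers of \eqref{Monge} have $\nu\ge0$. Measurable families $(\gamma_t,\nu_t)$ of minimizers exist, and each of them gives a solution $(u,\mu,\nu)$ with $\mu_t=\mu_{\gamma_t}$.
\end{thm}

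\begin{thm}\label{main}
Problem \eqref{pb} has a solution $(u,\mu,\nu)$ in the class \eqref{reg}. The function $u$ is unique, continuous, and non-decreasing in time. If $f$ is constant in time, then $\partial_tu\in L^2(\Omega\times\,]0,T[)$ and $\|\partial_tu\|_{L^2}^2\le\langle f,u(T)\rangle$.
\end{thm}

For $f$ constant in time, Theorem \ref{main} is the existence and uniqueness theorem of De Pascale and Jimenez \cite[Theorem 1.2]{DJ}. Theorem \ref{equiv} is their Theorem 1.1, with the equivalence formulated as in their Theorem 4.3 and with one clause removed. That clause says that $\nu$ determines $\mu$. It fails for general measure sources (Example \ref{rhombus}), and Proposition \ref{rolling} gives a corrected version.

The model goes back to Prigozhin \cite{Pr}. The function $u$ is the height of the sand at rest, whose slope is at most $1$, and $\mu$ is the layer which rolls over it. The wall of the silo has height $g$, and $\nu$ is the sand which spills over the wall. The connection with mass transport appears in \cite{EFG}. For the table without walls, see \cite{CCS} for the approach to equilibrium and \cite{Ig} for measure sources in a flux formulation. Implicit time steps with irregular data are studied in \cite{ACI} by means of the $1$-Wasserstein distance, and in \cite{CR} by convex duality. The recent study of the silo in \cite{CM} takes its existence theorem from \cite{DJ}.

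The proof in \cite{DJ} first develops a duality theory with boundary terms. It then treats finitely many point sources through the system of ODEs of \cite{Ar,AEW}, for which one must show that no cone is buried by the others. Finally it passes to the limit and identifies the flux by duality. For constant $f$ one could instead obtain $u$ from the theory of gradient flows \cite{Br}, applied to $v\mapsto-\langle f,v\rangle$ on $K\subset L^2(\Omega)$. One would then still need duality to find $\mu_t$ and $\nu_t$, and further arguments for their sign, their bounds and their measurability in time.

We avoid all these steps by discretizing the source in space \emph{and} in time, so that no two point sources ever act together. A load dropped at $y$ turns a pile $v$ into $\max\{v,r-|\cdot-y|\}$, and the number $r$ is given by the intermediate value theorem. We also know where each grain of the load has gone, so the pile comes with a transport plan. The relations between the pile and the plan survive uniform convergence of the former and weak convergence of the latter. Beyond this we need only Ascoli's theorem, weak compactness and disintegration of measures. The duality in Theorem \ref{equiv} is a consequence of the construction.

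Several ingredients are borrowed. Cones as building blocks are due to Aronsson \cite{Ar}. Adding sand one unit at a time is the principle of the stochastic lattice model of Evans and Rezakhanlou \cite{ER}, and letting the sources act in turn is a splitting of Lie--Trotter type. The use of \eqref{Monge}, \eqref{density} and the tangential gradient for the silo comes from \cite{DJ}. Sections \ref{s:tan} and \ref{s:gen} contain standard arguments of $L^1$ transport \cite{EG,BB,Am} and of variational inequalities \cite{Br,Pr}, which we give in full. The contribution of this note is the construction in Sections \ref{s:loads} and \ref{s:limit}.

\medskip

{\it Notations:} We write $u(t)$ for $u(\cdot,t)$, and we set $Q:=\clomega\times[0,T]$ and $M:=\operatorname{ess\,sup}_tf_t(\Omega)$.
\begin{itemize}
\item $\M(A)$ and $\M^+(A)$ are the finite signed and non-negative Borel measures on $A$, and $\langle\lambda,\varphi\rangle=\int\varphi\,d\lambda$. Elements of $L^\infty(0,T,\M(A))$ are weakly measurable families $(\lambda_t)$ of essentially bounded total variation.
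\item $\pi^1_\sharp\gamma$ and $\pi^2_\sharp\gamma$ are the marginals of $\gamma$ in $x$ and in $y$.
\item $\Lip_1(\clomega)$ is the set of $1$-Lipschitz functions on $\clomega$. We extend them to compactly supported $1$-Lipschitz functions on $\R^d$ when needed.
\end{itemize}
By Ascoli's theorem $K$ is compact in $\C(\clomega)$. A continuous bijection between compact metric spaces has a uniformly continuous inverse, so
\begin{equation}\label{topo}
\mbox{the identity }(K,\|\cdot\|_{L^1})\to(K,\|\cdot\|_\infty)\mbox{ is uniformly continuous.}
\end{equation}

\section{Tangential gradient and transport plans}\label{s:tan}

We recall the definitions of \cite{BBS}, in the form adopted in \cite{DJ}. For $\eta\in\M^+(\Omega)$, let $X_\eta$ be the space of fields $\psi\in(L^2_\eta)^d$ such that $\diver(\psi\eta)$ is a finite measure on $\R^d$. Let $P_\eta(x)$ be the orthogonal projection onto the $\eta$-essential union of the values $\psi(x)$, $\psi\in X_\eta$. In particular $P_\eta\psi=\psi$ for $\psi\in X_\eta$. The tangential gradient $D_\eta w$ of a Lipschitz function $w$ is the unique field $\xi$ for which there are $\varphi_n\in\D(\R^d)$ with
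\begin{equation}\label{deftan}
\varphi_n\to w\mbox{ uniformly},\qquad P_\eta D\varphi_n\rightharpoonup\xi\mbox{ in }(L^2_\eta)^d.
\end{equation}
The first lemma turns a plan into a solution of the equation at a fixed time.

\begin{lemma}\label{rays}
Let $w\in\Lip_1(\clomega)$ and $\gamma\in\M^+(\clomega\times\Omega)$ satisfy $w(y)-w(x)=|y-x|$ for $\gamma$-a.e.\ $(x,y)$, and let $\eta:=\mu_\gamma$. Then $\eta\in\M^+(\Omega)$. At $\eta$-a.e.\ point $w$ is differentiable, $D_\eta w=Dw$ and $|Dw|=1$. Moreover
\[
-\diver(D_\eta w\,\eta)=\pi^2_\sharp\gamma-\pi^1_\sharp\gamma\quad\mbox{in }\R^d.
\]
\end{lemma}

\begin{proof}
Let $x\in\clomega$ and $y\in\Omega$ be distinct, with $w(y)-w(x)=|y-x|$. By convexity $]x,y[\,\subset\Omega$. We have
\[
w(y)-|\cdot-y|\ \le\ w\ \le\ w(x)+|\cdot-x|,
\]
and on $]x,y[$ the two bounds have the same value and the same gradient $(y-x)/|y-x|$. So $w$ is differentiable on $]x,y[$ with this gradient. By \eqref{density}, $\eta$ is concentrated on $\Omega$, $|Dw|=1$ $\eta$-a.e., and for $\varphi\in\D(\R^d)$
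\[
\int Dw\cdot D\varphi\,d\eta=\int\!\!\int_0^1D\varphi((1-s)x+sy)\cdot(y-x)\,ds\,d\gamma=\int(\varphi(y)-\varphi(x))\,d\gamma.
\]
Hence $Dw\in X_\eta$. The mollifications $w_\e$ converge uniformly to $w$, and their gradients are bounded and converge to $Dw$ at every point of differentiability. Thus $P_\eta Dw_\e\to P_\eta Dw=Dw$ in $(L^2_\eta)^d$, that is, $D_\eta w=Dw$.
\end{proof}

The second lemma leads from the equation to the variational inequality.

\begin{lemma}\label{ipp}
Let $w\in\Lip_1(\clomega)$, $\eta\in\M^+(\Omega)$ and $\rho\in\M(\clomega)$ satisfy $|D_\eta w|=1$ $\eta$-a.e.\ and $-\diver(D_\eta w\,\eta)=\rho$ in $\R^d$. Then
\[
\langle\rho,v\rangle\le\eta(\Omega)=\langle\rho,w\rangle\qquad\forall v\in\Lip_1(\clomega).
\]
\end{lemma}

\begin{proof}
Testing the equation with mollifications of $v$ gives the inequality. The field $\xi:=D_\eta w$ belongs to $X_\eta$, so $P_\eta\xi=\xi$. With $\varphi_n$ as in \eqref{deftan},
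\[
\langle\rho,w\rangle=\lim_n\int\xi\cdot D\varphi_n\,d\eta=\lim_n\int\xi\cdot P_\eta D\varphi_n\,d\eta=\int|\xi|^2d\eta=\eta(\Omega).\qedhere
\]
\end{proof}

\section{A priori results on the evolution}\label{s:gen}

\begin{lemma}\label{chain}
After modification on a null set of times, an admissible $u$ is continuous on $Q$, satisfies $u(t)\in K$ for all $t$, and
\begin{equation}\label{ftc}
\int_\Omega(u(t)-u(s))\varphi\,dx=\int_s^t\langle\partial_tu(\tau),\varphi\rangle\,d\tau\qquad\forall s\le t,\ \forall\varphi\in\C(\clomega).
\end{equation}
If $w$ is the difference of two admissible functions, then
\begin{equation}\label{square}
\|w(t)\|_{L^2}^2-\|w(s)\|_{L^2}^2=2\int_s^t\langle\partial_tw(\tau),w(\tau)\rangle\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
By definition of $\partial_tu$, \eqref{ftc} holds for $s,t$ outside a null set and $\varphi$ in a countable dense subset of $\D(\Omega)$. Both sides are finite measures on $\Omega$ applied to $\varphi$, so these measures coincide. Hence $\|u(t)-u(s)\|_{L^1}\le C|t-s|$, and $u$ extends to a Lipschitz curve $[0,T]\to(K,\|\cdot\|_{L^1})$. The continuity on $Q$ follows from \eqref{topo}, and \eqref{ftc} extends to all $s,t$. For $a<b$, the choice $\varphi=w(a)+w(b)$ gives
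\[
\|w(b)\|_{L^2}^2-\|w(a)\|_{L^2}^2=\int_a^b\langle\partial_tw(\tau),w(a)+w(b)\rangle\,d\tau.
\]
Sum over a partition of $[s,t]$ and let the mesh tend to $0$. Since $w$ is uniformly continuous, we obtain \eqref{square}.
\end{proof}

By \eqref{ftc} and the separability of $\C^1(\clomega)$, (PDE) is equivalent for admissible $u$ to
\begin{equation}\label{slice}
-\diver(D_{\mu_t}u\,\mu_t)=f_t-\partial_tu(t)-\nu_t\quad\mbox{in }\R^d,\mbox{ for a.e.\ }t.
\end{equation}

\begin{proposition}\label{unique}
\begin{itemize}
\item[(i)] If $(u,\mu,\nu)$ solves \eqref{pb} in the class \eqref{reg}, then $u$ satisfies \eqref{VI}.
\item[(ii)] Let $u^1,u^2$ be admissible and satisfy \eqref{VI} with sources $f^1,f^2$. Then $w:=u^1-u^2$ satisfies, for $s\le t$,
\begin{equation}\label{contraction}
\|w(t)\|_{L^2}^2\le\|w(s)\|_{L^2}^2+2\int_s^t\langle f^1_\tau-f^2_\tau,w(\tau)\rangle\,d\tau.
\end{equation}
In particular, at most one admissible function satisfies {\rm(I)} and \eqref{VI}.
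\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{slice}, Lemma \ref{ipp} and (B), for a.e.\ $t$ and all $v\in K$,
\[
\langle f_t-\partial_tu(t),v-u(t)\rangle\le\langle\nu_t,v-u(t)\rangle=\langle\nu_t,v-g\rangle\le0.
\]
(ii) Test the inequality for $u^1$ with $u^2(\tau)$, and the one for $u^2$ with $u^1(\tau)$. The sum is $\langle\partial_tw,w\rangle\le\langle f^1-f^2,w\rangle$, and we apply \eqref{square}.
\end{proof}

\begin{lemma}\label{L2}
Let $f$ be constant in time. If $u$ is admissible, non-decreasing in time, and satisfies {\rm(I)} and \eqref{VI}, then $\partial_tu\in L^2(\Omega\times\,]0,T[)$ and $\|\partial_tu\|^2_{L^2}\le\langle f,u(T)\rangle$.
\end{lemma}

\begin{proof}
Put $E(t):=\langle f,u(t)\rangle$, so that $0\le E\le E(T)$. A time-independent element of $K$ satisfies \eqref{VI} with source $0$. Comparing $u$ with the fixed profile $u(t)$ in \eqref{contraction}, we get
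\begin{equation}\label{quot}
\|u(t+h)-u(t)\|_{L^2}^2\le2\int_0^h\big(E(t+s)-E(t)\big)\,ds.
\end{equation}
For $0\le s\le h<T$ we have
\[
\int_0^{T-h}\big(E(t+s)-E(t)\big)\,dt=\int_{T-h}^{T-h+s}E\,dt-\int_0^sE\,dt\le sE(T).
\]
Hence $\int_0^{T-h}\|u(t+h)-u(t)\|_{L^2}^2\,dt\le h^2E(T)$. This bound on the difference quotients proves the lemma.
\end{proof}

\section{The case of finitely many loads}\label{s:loads}

We drop a mass $m$ at a point $y$ onto a pile $v$. In the next lemma, $w$ is the new pile, $\beta$ is the overflow, and $\lambda$ records where the load ends up.

\begin{lemma}\label{load}
Let $v\in K$, $y\in\Omega$ and $m>0$. There exist $w\in K$ with $w\ge v$ and $\beta\in\M^+(\partial\Omega)$ such that $\lambda:=(w-v)\,dx+\beta$ has mass $m$ and
\[
w(y)-w(x)=|y-x|\quad\mbox{for }\lambda\mbox{-a.e.\ }x,\qquad w=g\quad\beta\mbox{-a.e.}
\]
\end{lemma}

\begin{proof}
The lower semicontinuous function $g+|\cdot-y|$ attains its minimum $R$ over $\partial\Omega$ at some point $z$, and $v(y)\le v(z)+|z-y|\le R$. For $v(y)\le r\le R$ set
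\[
w_r:=\max\{v,\ r-|\cdot-y|\},\qquad V(r):=\int_\Omega(w_r-v)\,dx.
\]
Then $w_r(y)=r$, and $w_r\in K$ by the definition of $R$. The function $V$ is continuous and vanishes at $r=v(y)$.

If $V(R)\ge m$, choose $r$ with $V(r)=m$ and put $\beta:=0$. Otherwise choose $r=R$ and put $\beta:=(m-V(R))\delta_z$; in this case $w_R(z)=R-|z-y|=g(z)$. In both cases $w:=w_r$ coincides with the cone $r-|\cdot-y|$ on $\{w>v\}$ and on $\spt\beta$, as required.
\end{proof}

Consider now a finite list of loads, delivered at distinct times:
\begin{equation}\label{loads}
F=\sum_{k=1}^Nm_k\,\delta_{(y_k,t_k)},\qquad m_k>0,\quad y_k\in\Omega,\quad0<t_1<\dots<t_N<T.
\end{equation}
Start from $w_0:=0$, and let $w_k,\beta_k,\lambda_k$ be given by Lemma \ref{load} applied to $w_{k-1},y_k,m_k$. Let $u(t):=w_k$, where $k$ is the number of loads with $t_j\le t$, and set
\begin{gather*}
\alpha:=\sum_k(w_k-w_{k-1})\,dx\otimes\delta_{t_k},\qquad\nu:=\sum_k\beta_k\otimes\delta_{t_k},\\
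\gamma:=\sum_k\lambda_k\otimes\delta_{y_k}\otimes\delta_{t_k}.
\end{gather*}
These are non-negative measures, the first two in the variables $(x,t)$ and the third in $(x,y,t)$. The curve $u$ is non-decreasing, takes its values in $K$, and starts from $0$. By construction:
\begin{itemize}
\item[(a)] the $(x,t)$-marginal of $\gamma$ is $\alpha+\nu$, and its $(y,t)$-marginal is $F$;
\item[(b)] $\int_\Omega u(t)\varphi\,dx=\int_{\clomega\times[0,t]}\varphi(x)\,d\alpha$ for all $t$ and all $\varphi\in\C(\clomega)$;
\item[(c)] $\int\big(|y-x|-u(y,t)+u(x,t)\big)\,d\gamma=0$ and $\int(g-u)\,d\nu=0$.
\end{itemize}

\section{The case of a general source}\label{s:limit}

We show that (a), (b) and (c) pass to the limit.

\begin{proposition}\label{exist}
There exist an admissible $u$, non-decreasing in time and with $u(0)=0$, and measurable families $\gamma_t\in\M^+(\clomega\times\Omega)$ and $\nu_t\in\M^+(\partial\Omega)$, such that for a.e.\ $t$
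\begin{equation}\label{plan}
\begin{array}{c}
\pi^1_\sharp\gamma_t=\partial_tu(t)+\nu_t,\qquad\pi^2_\sharp\gamma_t=f_t,\\[3pt]
u(y,t)-u(x,t)=|y-x|\quad\gamma_t\mbox{-a.e.},\qquad u(t)=g\quad\nu_t\mbox{-a.e.}
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1: the loads.} Let $F:=f_t\,dt$. Cut $\Omega\times\,]0,T[$ into finitely many Borel pieces of diameter at most $1/n$, and move the $F$-mass of each piece to one of its points. A piece of positive mass contains points with infinitely many different times, so the chosen times can be taken distinct. This gives measures $F^n$ of the form \eqref{loads}, with $F^n\ws F$ on $Q$. Let $u^n,\alpha^n,\nu^n,\gamma^n$ be the objects built from $F^n$ in Section \ref{s:loads}. For $s\le t$,
\begin{equation}\label{equi}
\|u^n(t)-u^n(s)\|_{L^1}\le F^n(\Omega\times\,]s,t])\le M\Big(t-s+\frac2n\Big).
\end{equation}

{\bf Step 2: compactness.} Since $K$ is compact, there is a subsequence along which $u^n(t)$ converges for every rational $t$. By \eqref{equi} it is then a Cauchy sequence in $L^1(\Omega)$, uniformly in $t$, and its limit is a Lipschitz curve $u:[0,T]\to(K,\|\cdot\|_{L^1})$. By \eqref{topo}, $u$ is continuous on $Q$ and $u^n\to u$ uniformly on $Q$. Clearly $u$ is non-decreasing and $u(0)=0$. The measures $\alpha^n,\nu^n,\gamma^n$ have mass at most $MT$. Along a further subsequence they converge weakly to $\alpha,\nu,\gamma$, on the compact sets $Q$, $\partial\Omega\times[0,T]$ and $\clomega\times Q$ respectively.

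{\bf Step 3: the marginals.} Property (a) passes to the limit. Hence the time marginals of $\alpha,\nu,\gamma$ are bounded by $M\,dt$, and we may disintegrate $\alpha=\alpha_t\,dt$, $\nu=\nu_t\,dt$, $\gamma=\gamma_t\,dt$. For a.e.\ $t$ we have $\pi^1_\sharp\gamma_t=\alpha_t+\nu_t$ and $\pi^2_\sharp\gamma_t=f_t$. In particular $\gamma_t$ is concentrated on $\clomega\times\Omega$, and $\alpha_t$ has mass at most $M$.

As $\alpha$ does not charge time slices, (b) also passes to the limit:
\[
u(t)\,dx=\int_0^t\alpha_s\,ds\quad\mbox{as measures on }\clomega.
\]
It follows that $\alpha_t(\partial\Omega)=0$ and $\partial_tu(t)=\alpha_t$ for a.e.\ $t$. Thus $u$ is admissible.

{\bf Step 4: the contact conditions.} Since $u^n\to u$ uniformly, $u$ is continuous and $g$ is lower semicontinuous, (c) gives
\[
\int\big(|y-x|-u(y,t)+u(x,t)\big)\,d\gamma=0,\qquad\int(g-u)\,d\nu\le0.
\]
Both integrands are non-negative because $u(t)\in K$. So they vanish almost everywhere, which completes the proof of \eqref{plan}.
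\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $u,\gamma_t,\nu_t$ from Proposition \ref{exist} and put $\mu_t:=\mu_{\gamma_t}$. This family is measurable by \eqref{density}, and
\[
\mu_t(\Omega)\le M\diam(\Omega),\qquad\nu_t(\partial\Omega)\le M.
\]
By \eqref{plan} and Lemma \ref{rays}, $\mu_t\in\M^+(\Omega)$, $|D_{\mu_t}u|=1$ $\mu_t$-a.e., and \eqref{slice} holds. So $(u,\mu,\nu)$ solves \eqref{pb} in the class \eqref{reg}. Uniqueness of $u$ is Proposition \ref{unique}, and the $L^2$ bound is Lemma \ref{L2}.
\end{proof}

\begin{rmk}
Let $f^n,f\in\M^+(\Omega)$ be constant in time, with $\langle f^n,\varphi\rangle\to\langle f,\varphi\rangle$ for all $\varphi\in\C(\clomega)$. This convergence is uniform on the compact set $K-K$. By \eqref{contraction} and \eqref{topo}, the corresponding solutions converge uniformly on $Q$. This covers the approximation by point sources in \cite[Theorem 6.5]{DJ}. The description of those approximate solutions by ODEs plays no role here, and we do not reprove it.
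\end{rmk}

\section{Duality and the rolling layer}

\begin{proof}[Proof of Theorem \ref{equiv}]
By Proposition \ref{unique}(i), every solution satisfies \eqref{VI}. Conversely, an admissible $u$ satisfying (I) and \eqref{VI} coincides, by Proposition \ref{unique}(ii), with the function constructed in Section \ref{s:limit}. It is therefore the first component of a solution.

Fix a time at which \eqref{VI} and \eqref{plan} hold, and write $u$ for $u(t)$. The maximum in the statement equals $\langle f_t-\partial_tu,u\rangle$. For every competitor $(\gamma,\nu)$ in \eqref{Monge}, the marginal conditions give
\begin{multline*}
\int|y-x|\,d\gamma+\int g\,d\nu^+-\langle f_t-\partial_tu,u\rangle\\
=\int\big(|y-x|-u(y)+u(x)\big)\,d\gamma+\int(g-u)\,d\nu^++\int u\,d\nu^-.
\end{multline*}
The three terms on the right are non-negative, and they vanish for the pair in \eqref{plan}. So this pair is a minimizer, the two extremal values agree, and the three terms vanish for every minimizer $(\gamma,\nu)$.

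For such a minimizer and $\gamma$-a.e.\ $(x,y)$ with $y\in\partial\Omega$, we have $u(y)=0$, hence $|y-x|=-u(x)\le0$ and $x=y$. It follows that $\nu^-\le\nu^+$, and so $\nu^-=0$. Thus every minimizer satisfies \eqref{plan}, and the proof of Theorem \ref{main} applies to every measurable family of minimizers.
\end{proof}

The overflow does not determine the rolling layer, contrary to what is stated in \cite[Theorems 1.1, 4.3 and 6.5]{DJ}.

\begin{exple}\label{rhombus}
Let $\Omega$ be the unit disc of $\R^2$, $T=4$, $z_\pm=(\pm1,0)$ and $y_\pm=(0,\pm\frac12)$. Put $G(x):=\min_\pm|x-z_\pm|$, and take $g=G$ on $\partial\Omega$ and $f=\delta_{y_+}+\delta_{y_-}$. Every $v\in K$ vanishes at $z_\pm$, so $v\le G\le\sqrt2$. Let $R:=G(y_\pm)=\sqrt5/2$.

The mass poured up to time $3$ is $6>\sqrt2\,\pi$. Hence $\nu_s\ne0$ at some time $s<3$ at which \eqref{plan} holds. Then $u(y,s)=g(x)+|y-x|\ge R$ for some $x\in\partial\Omega$ and some $y\in\{y_+,y_-\}$. By uniqueness $u$ is symmetric about the horizontal axis, so $u(y_\pm,t)=R$ for all $t\ge3$. By \eqref{quot}, $u$ is stationary on $[3,4]$. On this interval both plans
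\[
\delta_{(z_+,y_+)}+\delta_{(z_-,y_-)}\qquad\mbox{and}\qquad\delta_{(z_-,y_+)}+\delta_{(z_+,y_-)}
\]
satisfy \eqref{plan} with $\nu_t=\delta_{z_+}+\delta_{z_-}$. We obtain two solutions with the same $u$ and $\nu$. Their rolling layers are the length measures on the two different pairs of opposite sides of the rhombus $z_+y_+z_-y_-$.
\end{exple}

We end with the properties of the rolling layer which do hold for every solution. Here, and only here, we use two classical facts of optimal transport. Let $\rho_0,\rho_1\in\M^+(\clomega)$ have equal mass, and call a plan between them optimal if it minimizes $\int|y-x|\,d\gamma$.
\begin{itemize}
\item[(T1)] If $\sigma$ has least total variation among the vector measures on $\clomega$ with $-\diver\sigma=\rho_1-\rho_0$ in $\R^d$, then $|\sigma|=\mu_\gamma$ for some optimal plan $\gamma$; see \cite[Section 2]{Sa1} or \cite{BB}.
\item[(T2)] If $\rho_0$ or $\rho_1$ is absolutely continuous, then $\mu_\gamma$ is the same for all optimal plans, and it is absolutely continuous; see \cite{Am} or \cite[Chapter 4]{Sa2}.
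\end{itemize}

\begin{proposition}\label{rolling}
Let $(u,\mu,\nu)$ be any solution of \eqref{pb} in the class \eqref{reg}. The following hold for a.e.\ $t$.
\begin{itemize}
\item[(i)] $\mu_t=\mu_\gamma$ for some $\gamma$ such that $(\gamma,\nu_t)$ minimizes \eqref{Monge}.
\item[(ii)] $u(t)$ is differentiable $\mu_t$-a.e., with $D_{\mu_t}u=Du$. Moreover $\nu_t$-a.e.\ point minimizes $g+|\cdot-y|$ over $\partial\Omega$ for some $y\in\spt f_t$.
\item[(iii)] If $f_t$ is absolutely continuous, then so is $\mu_t$, and it is determined by $\nu_t$. If $f$ is constant in time and $u(t)<g$ on $\partial\Omega$, then $\nu_t=0$, and $\mu_t$ is unique and absolutely continuous.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rho_0:=\partial_tu(t)+\nu_t\ge0$ and $\rho_1:=f_t$, which have equal mass by \eqref{slice}. Testing with mollifications of $u(t)$ shows that every $\sigma$ with $-\diver\sigma=\rho_1-\rho_0$ has total variation at least $\langle\rho_1-\rho_0,u(t)\rangle$. By Lemma \ref{ipp} this number is $\mu_t(\Omega)$. So $D_{\mu_t}u\,\mu_t$ is minimal, and (T1) gives $\mu_t=\mu_\gamma$ for an optimal plan $\gamma$. The cost of $(\gamma,\nu_t)$ in \eqref{Monge} is
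\[
\mu_t(\Omega)+\langle\nu_t,g\rangle=\langle f_t-\partial_tu(t),u(t)\rangle,
\]
which proves (i). In particular $(\gamma,\nu_t)$ satisfies \eqref{plan}, and Lemma \ref{rays} gives the first part of (ii). For $\gamma$-a.e.\ $(x,y)$ with $x\in\partial\Omega$ we have
\[
g(x)+|x-y|=u(y,t)\le g(x')+|x'-y|\qquad\forall x'\in\partial\Omega,
\]
which gives the second part. Finally (iii) follows from (T2). In its second case $\nu_t=0$ by (B), and $\rho_0=\partial_tu(t)\in L^2(\Omega)$ by Theorem \ref{main}.
\end{proof}

\end{document}
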